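\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=2pt,topsep=3pt,leftmargin=*}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\One}[1]{\mathbf{1}[#1]}
\newcommand{\vstar}{v^{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Blk}{\mathtt{Blk}}

\title{Robust Pseudo-Markets for Arbitrarily Dependent Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mechanism for sharing a public resource without money is \emph{robust} if each agent can secure a fixed fraction of her ideal utility, whatever the other agents do. Known robust mechanisms need an agent's demands to be independent across rounds, or to forget their past quickly. We remove this requirement. We give a pseudo-market in which agents trade forecasts of their own requests. It is robust for every bounded stationary ergodic demand process, with no mixing assumption, even if the other agents collude and observe the agent's entire past.

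We also determine how much robustness is possible at this level of generality. With $L$ identical reusable units and equal shares, the optimal fraction tends to exactly $3/4$ as $L$ grows. With a single unit, a constant fraction is attainable if shares are equal or if demands last one round. For a single reusable unit and arbitrary shares, we find the optimal fraction up to an absolute constant for every vector of shares. Its worst value over $n$ agents is $\Theta(\log\log n/\log n)$, in contrast with the $1/2$ that holds for independent demands. The prices in our market are ratios of Shearer's polynomials from the Lov\'asz local lemma. They keep a truthful agent's debt a martingale, while making that debt an upper bound, on every sample path, for the congestion that she suffers.
\end{abstract}

\section{Introduction}

This paper asks whether a shared resource can be allocated robustly, without money, when its users' needs are predictable. Think of research groups that share a telescope or a computing cluster. Each group is entitled to a fair share of the resource, and hopes to spend that share at the times when it matters most. Three features of such settings are hard to reconcile.
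\begin{itemize}
\item \emph{Demands have long memory.} A target is visible at regular intervals, and one discovery can fix a group's observing schedule for years.
\item \emph{The past does not stay private.} Competitors see what a group needed before, and can infer when it will need the resource again.
\item \emph{Imitation looks like bad luck.} If two groups keep asking for the same nights, one may be shadowing the other, or their schedules may really coincide. The principal cannot check which is the case.
\end{itemize}

Gorokh, Banerjee and Iyer~\cite{GBI21} proposed to measure an agent against her \emph{ideal utility}, the most that she could obtain from her share in the absence of competition. They showed that a first-price auction with artificial credits lets her secure half of it against arbitrary opponents. Banerjee, Fikioris and Tardos~\cite{BFT23} obtained the same fraction for \emph{reusable} resources, where a demand may last many rounds, both for one unit and for $L$ units. They also proved that $1/2$ is optimal for one unit.

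Both results assume independence across rounds, so that opponents have to spend their credits blindly. Without this assumption the guarantee collapses. Suppose that an agent with share $1/n$ has value $1$ once every $n$ rounds, starting at a random phase. Once the others learn the phase, they can afford to bid $n-1$ in each of her rounds. Her budget then buys only about a $1/(n-1)$ fraction of her ideal utility. Later work allows Markovian values~\cite{FBT25,Cso25}, but the guarantees deteriorate with the memory of the chain. It is therefore natural to ask whether robustness is only a by-product of unpredictability. We show that it is not.

\subsection{Overview of results and techniques}

Call a mechanism \emph{$\lambda$-robust} if every agent with a bounded stationary ergodic demand process can secure $\lambda\vstar T-o(T)$ in expectation over $T$ rounds, where $\vstar$ is her ideal utility per round. The process is otherwise arbitrary. It may be periodic, have long-range dependence, or give advance notice of distant demands. Our mechanism, the \textbf{Forecast Pseudo-Market}, has no prior knowledge of these processes. We prove the following.
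\begin{itemize}
\item \textbf{With many units, the optimal fraction is $3/4$.} With $L$ units the mechanism is $\big(3/4-O(\sqrt{\log L/L})\big)$-robust (Theorem~\ref{thm:many}). This holds for demands of any duration when shares are equal or comparable, and for all shares when demands last one round. No mechanism beats $3/4$ when each agent is entitled to at most half a unit (Theorem~\ref{thm:34}). Thus, for large $L$, we exceed the multi-unit guarantee of~\cite{BFT23} while dropping its independence assumption.
\item \textbf{With one unit, a constant fraction survives.} The mechanism is $1/54$-robust for single-round demands with any shares, and for demands of any duration with equal shares (Theorem~\ref{thm:single}). The fraction $1-1/e$, which is attainable for independent single-round demands, is not attainable here: no mechanism beats $1/2+1/(2n)$ (Theorem~\ref{thm:half}).
\item \textbf{One reusable unit is characterized for all shares.} We associate with each share vector $\alpha$ an explicit integer $D(\alpha)$, its \emph{depth}, and show that the optimal fraction is $\Theta(1/D(\alpha))$ (Theorems~\ref{thm:single} and~\ref{thm:depth}). Equal shares have depth $1$, and the largest depth is $\Theta(\log n/\log\log n)$.
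\end{itemize}
The guarantees are in fact finite-horizon statements that do not need stationarity. The agent picks any request plan that respects her share in each round. Apart from rounding, the only additive loss is the expected amount by which the total value of that plan falls short of her target.

Earlier mechanisms rely on concentration. One report has little effect, so a truthful agent's account stays near its mean, and an agent whose account strays can be excluded. In our setting one signal can move a constant fraction of an agent's future demand, and the accounts of truthful agents do not concentrate.

We replace concentration by an algebraic invariant. Each agent has a \emph{debt} $y_i>0$, and her requests are admitted with probability roughly $1/y_i$. Revising her forecast changes her debt by a linear price, so a truthful agent's debt is a martingale. The prices are chosen to keep a certain family of multi-affine polynomials positive, whatever is reported. Positivity holds at the start by a local lemma calculation. At the end it implies that the congestion suffered by each agent is at most a fixed multiple of \emph{her own} debt. The constant $3/4$ then comes from the inequality $\min\{1,1/y\}\ge 1-y/4$.

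The results have three limitations. For one unit we do not determine the best constant. Our main pricing rule takes time exponential in $n$, although we give a polynomial-time rule that approaches $3/4$ when $L\gg\log T$ (Theorem~\ref{thm:poly}). Finally, an agent must be able to compute conditional expectations under her own demand process.

\subsection{Paper Outline}

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:setting} describes the model and the mechanism, and Section~\ref{sec:ideal} defines the benchmark. Section~\ref{sec:single} analyzes the market and derives the guarantees for one unit, and Section~\ref{sec:hard} gives the corresponding impossibility results. Section~\ref{sec:many} treats many units.

\section{Related Literature}\label{sec:related}

For independent single-round demands, the fraction $1/2$ of~\cite{GBI21} was raised to about $0.59$~\cite{LHFBT25} and then to $0.625$~\cite{LFBT25}. Results of Cs\'oka~\cite{Cso25} imply the optimal fraction $1-1/e$. Our model of reusable resources is that of~\cite{BFT23}, without independence across rounds.

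Three papers on temporal dependence are closest to this one. Fikioris, Banerjee and Tardos~\cite{FBT25} consider single-round values driven by a hidden Markov chain with kernel $P$ and stationary law $\pi$. They show that dynamic max-min fairness is $\Omega(\gamma)$-robust, where $\gamma=\min_{a,b}P(a,b)/\pi(b)$, and that this is tight for that mechanism. Cs\'oka~\cite{Cso25} builds on the guaranteed utility mechanism of~\cite{CLRT24}, and retains his asymptotic guarantee for chains with $\gamma>0$. His additive error is proportional to the largest effect that one report can have on another agent's anticipated utility. Lin et al.~\cite{LOFBT26} make this approach efficient for queues of expiring jobs, using the mixing of the queues. For a fixed mixing process and a long horizon, these last two results give better constants than ours. They do not cover our setting, in which one report can have an effect of order $T$. Statistical tests of Markovian reports also appear in repeated games~\cite{ET13}, and online fair division with dependent inputs has been studied without incentives~\cite{LGK22}.

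We borrow several ideas. Charging for a report in such a way that truthful charges have mean zero is the principle behind~\cite{CLRT24}. Our polynomials are Shearer's~\cite{She85}, specialized to the subset polymer model of Gruber and Kunz~\cite{GK71}; for pairs they are matching polynomials~\cite{HL72}. The monotonicity and the initial positivity that we use are standard in that theory (see~\cite{SS05}), and we include their short proofs. Preserving the positivity of an expected polynomial while variables are revealed was suggested to us by the method of interlacing families~\cite{MSS15}. Here an adversary chooses the outcomes, and the mechanism responds by adjusting debts. Our polynomial-time rule is a relative of Hanson's logarithmic market maker~\cite{Han03}. Nested intervals, which underlie our main impossibility result, are a familiar source of lower bounds for online interval allocation~\cite{CMT19}.

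\section{Dependent Demands and Pseudo-Markets -- Basic Setting}\label{sec:setting}

\subsection{Allocating Reusable Resources under Dependent Demands}

A set $N=[n]$ of agents shares $L$ identical units for $T$ rounds. Agent $i$ has fair share $\alpha_i>0$, where $\sum_i\alpha_i=1$. At the start of round $t$ she privately observes a signal $\sigma_i[t]$ in a standard Borel space. The signal determines her type $(V_i[t],K_i[t])\in\mathbb R_+\times\mathbb N$, and may carry further information about her future. If her demand is served, she holds one unit in rounds $t,\dots,t+K_i[t]-1\le T$ and gains $V_i[t]K_i[t]$. A demand that is not served at once is lost. Service cannot be interrupted, and an agent is served for at most one demand at a time. Demands are \emph{single-round} if all durations equal $1$.

The law of $(\sigma_i[t])_{t\ge1}$ is arbitrary, is unaffected by the allocation, and is known to agent $i$. We call it \emph{ergodic} if it is stationary and ergodic and the values $V_i[t]$ are bounded.

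Messages within a round are simultaneous. In a guarantee for agent $i$, all other agents act as one adversary. Their messages in round $t$ may depend on everything that happened before round $t$, including $\sigma_i[1],\dots,\sigma_i[t-1]$, and on randomness that is independent of her signals. This covers every strategy profile when the demand processes are independent across agents.

\subsection{An Artificial Currency Mechanism Based on Forecasts}

A \emph{request} in round $t$ specifies a duration $k$ and a weight $w\in\mathcal W=\{1/T^2,2/T^2,\dots,1\}$. It \emph{claims} some slots, and it \emph{stakes} $w$ on one slot. The claimed slots describe whom it can block, and the staked slot describes where it can be blocked. We use two formats.
\begin{itemize}
\item \emph{Interval format.} The slots are the rounds. The request claims $t,\dots,t+k-1$ and stakes $w$ on $t$. We set $\Gamma=\max\{1,(n-1)\max_j\alpha_j\}$.
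\item \emph{Priority format}, for single-round demands. The slots are $[T]\times\mathcal W$. The request claims $(t,u)$ for all $u\le w$ and stakes $w$ on $(t,w)$. We set $\Gamma=1$.
\end{itemize}
A \emph{forecast} of agent $j$ gives two numbers $q_{jx},p_{jx}\in[0,1]$ for every slot $x$. They are meant to be her expected total stake on $x$, past or future, and the probability that a request not yet processed will claim $x$. An opening forecast is \emph{valid} if
\begin{equation}\label{eq:valid}
\sum_x q_{jx}\le1,\qquad p_{jx}\le\alpha_jL\ \text{ for all }x,
\end{equation}
and, in the priority format, also $p_{j,(t,u)}=\sum_{u'\ge u}q_{j,(t,u')}/u'$. Later forecasts are unrestricted.

The mechanism has three parameters: an integer $s\ge1$, an opening debt $y_0>0$, and a cap $\rho\in(0,1]$. For each agent $j$ it stores a forecast, a debt $y_j$, and numbers $z_{jx}\in[0,1]$. Here $z_{jx}$ is the admission probability of her processed request that claims $x$, or $0$ if there is none. Let $e_r$ be the elementary symmetric polynomial of degree $r$, with $e_0=1$ and $e_r=0$ for $r<0$. The \emph{exposure} of a nonempty set $S\subseteq N$ is
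\begin{equation}\label{eq:exposure}
\omega_S=\kappa\sum_{i\in S}\sum_x q_{ix}\Big(\prod_{j\in S-i}p_{jx}\Big)\,e_{s+1-|S|}(z_{kx}:k\notin S),
\qquad
\kappa=\frac{y_0^{s+1}\,s!\,s^s}{(1+\Gamma s)L^s(s+1)^{s+1}} .
\end{equation}
Informally, $\omega_S$ measures the ways in which a stake of one member of $S$ can meet $s$ competing claims, when the claims still to come are those of the other members of $S$. For $I\subseteq N$ define
\begin{equation}\label{eq:F}
F_I=\sum_{\mathcal S}(-1)^{|\mathcal S|}\prod_{S\in\mathcal S}\omega_S\prod_{j\in I\setminus\bigcup\mathcal S}y_j ,
\end{equation}
where $\mathcal S$ ranges over all families of pairwise disjoint nonempty subsets of $I$. In particular $F_\emptyset=1$. The \emph{price} of a forecast $(q,p)$ for agent $j$ is
\begin{equation}\label{eq:price}
C_j(q,p)=\sum_{S\ni j}\omega_S\,\frac{F_{N\setminus S}}{F_{N-j}},
\end{equation}
with $(q,p)$ substituted for her stored forecast. The exposure $\omega_S$ is linear in her forecast if $j\in S$, and does not depend on it otherwise. Hence $C_j$ is a linear function. Lemma~\ref{lem:invariant} will show that the denominators and the debts are always positive.

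\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Forecast Pseudo-Market}\label{alg:market}
Collect opening forecasts, replacing invalid ones by zero. Set all $y_j=y_0$ and all $z_{jx}=0$.\;
\For{$t=1,\dots,T$}{
Collect from each agent $j$ a forecast $(q'_j,p'_j)$ and at most one request.\;
\For{$j=1,\dots,n$}{
\textbf{Revise:} set $y_j\gets y_j+C_j(q'_j,p'_j)-C_j(q_j,p_j)$, and then $(q_j,p_j)\gets(q'_j,p'_j)$.\;
\If{$j$ made a request, and $p_{jx}=1$ and $z_{jx}=0$ on every slot $x$ that it claims}{
\textbf{Commit:} on those slots set $p_{jx}\gets0$ and $z_{jx}\gets\min\{\rho,1/y_j\}$.\;
\textbf{Admit} the request with probability $\min\{\rho,1/y_j\}$, using a fresh coin.\;
}}
Serve this round's admitted requests in decreasing order of weight, while units are free.\;
}
\end{algorithm}

Algorithm~\ref{alg:market} states the mechanism. By the recursion~\eqref{eq:rec} below, a round takes $3^n\operatorname{poly}(n,T)$ arithmetic operations.

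\section{Individual Agent Benchmarks: Plans and the Ideal Utility}\label{sec:ideal}

Fix an agent. A \emph{plan} decides in each round whether to request the current demand, using only her signals so far and private coins. The requested intervals must be disjoint and must fit in the horizon. The \emph{value} $R$ of a plan is the total utility of its requests. It is a \emph{$\beta$-plan} if each round is covered by a requested interval with probability at most $\beta$.

\begin{definition}[Ideal Utility]
For an agent with share $\alpha$ and an ergodic demand process, let
\[
\vstar=\limsup_{H\to\infty}\frac1H\sup\E[R],
\]
where the supremum is over plans for $H$ rounds that cover at most $\alpha LH$ rounds in expectation.
\end{definition}

The supremum allows all history-dependent policies. For independent demands, $\vstar$ is therefore at least the ideal utility of~\cite{BFT23}, which is defined through stationary policies.

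\begin{definition}[Robustness]
Fix $L$ and the shares. A mechanism, specified for each $T$, is \emph{$\lambda$-robust} if for every agent and every ergodic demand process, she has strategies whose expected utility is at least $\lambda\vstar T-o(T)$, uniformly over adversaries.
\end{definition}

We state our guarantees for a plan and a target $Q>0$, both chosen by the agent. Their \emph{shortfall} is
\[
\delta=\E\big[(1-R/Q)^+\big]+1/T .
\]
For example, let demands be single-round with identically distributed values, and let the plan request the top $\alpha L$ quantile. For $Q=\E[R]$ we get $\delta\le\sqrt{\operatorname{Var}R}/(2Q)+1/T$. So only the \emph{total} value of the plan has to be stable, however predictable its timing may be. The next lemma, proved in Appendix~\ref{app}, gives such a plan for every ergodic process.

\begin{lemma}\label{lem:plan}
An agent with share $\alpha$, an ergodic demand process and $\vstar>0$ has $\alpha L$-plans whose shortfall for the target $Q=\vstar T$ tends to $0$ as $T\to\infty$.
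\end{lemma}

\section{Sharing a Single Unit: Robustness Guarantees}\label{sec:single}

We first analyze the market for general $L$, $s$, $y_0$ and $\rho$, and then specialize to one unit. The analysis uses only $\sum_j\alpha_j\le1$, so it also applies when the market is run on a subset of the agents. We study the following strategy.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\textbf{Truthful Forecasting Policy} for agent $i$, with an $\alpha_iL$-plan and a target $Q$:
\begin{itemize}
\item Follow the plan, whether or not earlier requests were served. Let $R_t$ be the value of the plan's requests through round $t$. Give the request of round $t$ the weight $w[t]$ obtained by rounding $\min\{1,R_t/Q\}-\min\{1,R_{t-1}/Q\}$ down to a multiple of $1/T^2$. Omit it if $w[t]=0$.
\item In round $t$, report as $q_{ix}$ the conditional expectation of her total stake on $x$. Report as $p_{ix}$ the conditional probability that one of her requests in rounds $t,\dots,T$ claims $x$. Both are conditioned on her signals through round $t$. The opening forecast is unconditional.
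\end{itemize}}}
\medskip

We regard the plan's coins as part of her signals, and we set $w[t]=0$ in rounds without a request. The policy never looks at the market. Its opening forecast is valid, and all its requests are committed, because they claim disjoint sets of slots. A served request is worth at least $Qw[t]$, and
\begin{equation}\label{eq:weights}
\sum_tw[t]\le1,\qquad \E\Big[\sum_tw[t]\Big]\ge1-\delta .
\end{equation}

We begin with the algebra. Separating the terms of~\eqref{eq:F} according to the set, if any, that contains $j\in I$ gives
\begin{equation}\label{eq:rec}
F_I=y_jF_{I-j}-\sum_{S:\,j\in S\subseteq I}\omega_SF_{I\setminus S}
=F_{I-j}\big(y_j-c_j(I)\big),
\qquad c_j(I)=\sum_{S:\,j\in S\subseteq I}\omega_S\frac{F_{I\setminus S}}{F_{I-j}},
\end{equation}
where the last form requires $F_{I-j}\neq 0$. Note that $c_j(N)$ is the price of $j$'s stored forecast. Call $J\subseteq N$ \emph{solvent} if $F_I>0$ for all $I\subseteq J$.

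\begin{lemma}\label{lem:algebra}
The following hold for arbitrary numbers $y_j$ and $\omega_S\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $J$ is solvent and $B\subseteq I\subseteq J$, then $F_{I\setminus B}/F_I\le F_{J\setminus B}/F_J$.
\item If $N-j$ is solvent and $y_j>c_j(N)$, then $N$ is solvent.
\item Let $N$ be solvent, $j\in S$, $|S|\ge2$ and $0\le d\le\omega_S$. Then $N$ stays solvent if $\omega_S$ is lowered by $d$ and $\omega_{S-j}$ is raised by at most $d/y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $|J|$. The claim is trivial for $B=\emptyset$, so let $j\in B$. Apply the induction hypothesis to $S-j\subseteq I-j\subseteq J-j$, for each $S$ with $j\in S\subseteq I$. This gives $c_j(I)\le c_j(J)$, and so $F_{I-j}/F_I\le F_{J-j}/F_J$ by~\eqref{eq:rec}. The induction hypothesis also gives $F_{I\setminus B}/F_{I-j}\le F_{J\setminus B}/F_{J-j}$. Multiply the two inequalities.

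(b) Part (a) for $N-j$ gives $c_j(I)\le c_j(N)<y_j$ for every $I\ni j$. Hence $F_I>0$.

(c) Pick $i\in S-j$. Both modified sets contain $i$, so the polynomials on subsets of $N-i$ do not change. The increase in $c_i(N)$ is at most
\[
\frac{d}{F_{N-i}}\left(\frac{F_{(N\setminus S)+j}}{y_j}-F_{N\setminus S}\right),
\]
which is nonpositive by~\eqref{eq:rec}. Now apply (b) to agent $i$.
\end{proof}

The next lemma is the core of the analysis. It holds on every sample path, and assumes nothing about any agent's behavior.

\begin{lemma}\label{lem:invariant}
The set $N$ is solvent throughout Algorithm~\ref{alg:market}. Consequently, at all times and for every agent $i$,
\begin{equation}\label{eq:key}
\kappa\sum_xq_{ix}\,e_s(z_{jx}:j\ne i)<y_i .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Opening.} We first show that for every $j$,
\begin{equation}\label{eq:cross}
\sum_{i\ne j}\sum_xq_{ix}p_{jx}\le\Gamma L .
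\end{equation}
In the interval format the left side is at most $(n-1)\alpha_jL$ by~\eqref{eq:valid}. In the priority format, validity gives $u\,p_{j,(t,u)}\le\sum_{u'}q_{j,(t,u')}$ and $\sum_uq_{i,(t,u)}/u\le\alpha_iL$. Therefore
\[
\sum_xq_{ix}p_{jx}=\sum_t\sum_u\frac{q_{i,(t,u)}}{u}\cdot u\,p_{j,(t,u)}\le\alpha_iL\sum_xq_{jx}\le\alpha_iL,
\]
and summing over $i$ gives~\eqref{eq:cross}.

At the opening $z=0$, so only sets of size $s+1$ have nonzero exposure. Since $\sum_kp_{kx}\le L$, the polynomial $e_r$ of any subfamily of $(p_{kx})_k$ is at most $L^r/r!$. Separating the terms $i=j$ and $i\ne j$ in~\eqref{eq:exposure}, we get
\[
\sum_{S\ni j}\omega_S\le\kappa\left(\frac{L^s}{s!}+\Gamma L\,\frac{L^{s-1}}{(s-1)!}\right)=h^s(y_0-h),
\qquad\text{where } h=\frac{s\,y_0}{s+1}.
\]
We claim that $F_I\ge hF_{I-j}>0$ for all $j\in I\subseteq N$. By induction on $|I|$, we have $F_{I\setminus S}/F_{I-j}\le h^{-s}$ whenever $j\in S\subseteq I$ and $|S|=s+1$. Thus $c_j(I)\le y_0-h$, and~\eqref{eq:rec} proves the claim.

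\emph{Revisions.} A revision by $j$ changes neither the polynomials on subsets of $N-j$ nor the positive number $y_j-c_j(N)$. Solvency is preserved by Lemma~\ref{lem:algebra}(b).

\emph{Commitments.} Treat the claimed slots one at a time. At slot $x$, the number $p_{jx}$ falls from $1$ to $0$, and $z_{jx}$ rises from $0$ to some $z\le1/y_j$. For each $S\ni j$ with $|S|\ge2$, this lowers $\omega_S$ by
\[
d_S=\kappa\sum_{i\in S-j}q_{ix}\Big(\prod_{k\in S-i-j}p_{kx}\Big)\,e_{s+1-|S|}(z_{kx}:k\notin S)
\]
and raises $\omega_{S-j}$ by $z\,d_S$. Nothing else changes, so Lemma~\ref{lem:algebra}(c) applies once for each such $S$.

Finally,~\eqref{eq:key} is the inequality $F_{\{i\}}=y_i-\omega_{\{i\}}>0$.
\end{proof}

From now on agent $i$ follows the Truthful Forecasting Policy. Let $U$ be her total utility, $y[t]$ her debt after round $t$, and $q^*_x$ her realized stake on slot $x$. Her last forecast has $q_{ix}=q_x^*$. Let $A_x$ be the number of admitted requests of other agents that claim $x$, and let $Z_x$ be the final value of $\sum_{j\ne i}z_{jx}$. Define her expected blocked weight as
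\[
\Blk=\E\Big[\sum_xq^*_x\One{A_x\ge L}\Big].
\]

\begin{lemma}\label{lem:utility}
Against every adversary, $y[t]$ is a positive martingale with mean $y_0$, and
\begin{equation}\label{eq:utility}
\E[U]\ge\rho\,Q\Big(1-\frac{\rho y_0}{4}-\Blk-\delta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H_t$ be generated by her signals through round $t$ and by the random seeds of the adversary and the mechanism. The seeds are independent of her signals. The linear function $C_i$ that she faces in round $t$ depends only on earlier rounds and on the others' current messages, so it is $\mathcal H_{t-1}$-measurable. After round $t-1$, her stored $p_{ix}$ is the conditional probability that a request in round $t$ or later claims $x$. This is also true on slots just committed, which she will not claim again. Thus her stored forecast is the conditional expectation of her next one given $\mathcal H_{t-1}$. By linearity, $\E[y[t]\mid\mathcal H_{t-1}]=y[t-1]$. Positivity follows from~\eqref{eq:key}.

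Since $w[t]$ is $\mathcal H_t$-measurable,~\eqref{eq:weights} gives $\E[\sum_tw[t]y[t]]=\E[y[T]\sum_tw[t]]\le y_0$. For every $y>0$ we have $\min\{\rho,1/y\}\ge\rho-\rho^2y/4$. So the expected weight of her admitted requests is at least $\rho(1-\delta)-\rho^2y_0/4$.

Suppose that her request in round $t$, staked on $x$, is admitted but not served. In either format, $L$ admitted requests of other agents then claim $x$, so $A_x\ge L$. No request after round $t$ can claim $x$. Hence, given the earlier rounds and the messages of round $t$, her admission coin is independent of $A_x$, and it succeeds with probability at most $\rho$. The expected weight that is admitted but not served is therefore at most $\rho\,\Blk$.
\end{proof}

The adversary may react to the admission coins. The following standard estimate shows that this does not help it.

\begin{lemma}\label{lem:coins}
Let $\sigma$ be the entire signal sequence of agent $i$. For every slot $x$ and every $0<r<L$,
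\[
\E[A_x\mid\sigma]=\E[Z_x\mid\sigma],\qquad
\PP[A_x\ge L,\ Z_x\le L-r\mid\sigma]\le e^{-r^2/(2L)} .
\]
\end{lemma}

\begin{proof}
Condition on $\sigma$ and on the adversary's seed, and reveal the admission coins in order. Whether a coin counts toward $A_x$, and its success probability, are determined before it is flipped. The success probabilities of the coins that count sum to $Z_x$. This proves the equality. It also shows that the partial products of $\exp(\theta A_x-(e^\theta-1)Z_x)$ form a supermartingale. Take $e^\theta=L/(L-r)$. Markov's inequality bounds the probability by $\exp(r+L\ln(1-r/L))\le e^{-r^2/(2L)}$.
\end{proof}

We need one more definition to handle long demands together with unequal shares.

\begin{definition}[Depth]
List the agents in decreasing order of share, and cut the list into \emph{tiers} $G_1,G_2,\dots$ as follows. If the largest remaining share is $a_g$, then $G_g$ consists of the next $\lceil1/a_g\rceil$ agents, or of all remaining agents if there are fewer. The \emph{depth} $D=D(\alpha)$ is the number of tiers.
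\end{definition}

\begin{theorem}\label{thm:single}
Let $s=1$, $y_0=24$ and $\rho=1/18$. For every $L\ge1$, an agent who follows the Truthful Forecasting Policy has the following guarantees against every adversary.
\begin{enumerate}[label=(\roman*)]
\item For single-round demands, the priority format gives $\E[U]\ge Q(1-3\delta)/54$.
\item For arbitrary durations, running the interval format on a uniformly random tier gives $\E[U]\ge Q(1-3\delta)/(54D)$.
\end{enumerate}
In particular, these mechanisms are $\frac1{54}$-robust and $\frac1{54D}$-robust, respectively.
\end{theorem}

\begin{proof}
In both cases $\Gamma=1$, since a tier satisfies $(|G_g|-1)a_g<1$. Hence $\kappa=y_0^2/(8L)$. The stakes $q_x^*$ are determined by $\sigma$. By Lemma~\ref{lem:coins}, inequality~\eqref{eq:key} and the martingale property,
\[
\Blk\le\frac1L\,\E\Big[\sum_xq^*_xZ_x\Big]\le\frac{\E[y[T]]}{\kappa L}=\frac8{y_0}=\frac13 .
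\]
Also $\rho y_0/4=1/3$, so~\eqref{eq:utility} gives $\E[U]\ge\frac Q{18}(\frac13-\delta)$ for an agent in the market. In case (ii) she is in the market with probability $1/D$. Robustness follows from Lemma~\ref{lem:plan}.
\end{proof}

\begin{remark}\label{rem:depth}
Equal shares have $D=1$, so they need no lottery over tiers. In general, a tier $g<D$ has total share at least $a_{g+1}/a_g$. The inequality of arithmetic and geometric means then gives $a_{k+1}/a_1\le k^{-k}$ for $1\le k<D$. Hence $(D-1)^{D-1}\le\alpha_{\max}/\alpha_{\min}$, and for $D\ge3$ we have $n\ge1/a_{D-1}\ge(D-2)^{D-2}$. So $D=O(\log n/\log\log n)$. This order is attained: taking $m^{g-1}$ agents of share $m^{-g}$ for each $g=1,\dots,m$ gives $D=m$ and $n\le m^m$.
\end{remark}

\section{Impossibility Results for a Single Unit}\label{sec:hard}

In this section $L=1$. The bounds apply to every mechanism, even one that knows the law of each agent's demands. We first show that dependence has a cost already for single-round demands.

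\begin{theorem}\label{thm:half}
With $n\ge2$ equal shares and single-round demands, every $\lambda$-robust mechanism has $\lambda\le\frac12+\frac1{2n}$.
\end{theorem}

\begin{proof}
Agent $j$ has a uniform phase $\phi_j\in[n]$, with value $1$ in rounds $t\equiv\phi_j\pmod n$ and value $0$ otherwise. This process is ergodic and has $\vstar=1/n$. Let $n$ divide $T$. Let $f_j(\phi)$ be the expected fraction of $j$'s positive demands that are served when everyone runs her robust strategy with phases $\phi$.

Against agent $i$, let the others run those strategies with a uniformly random list of distinct phases. With probability $1/n$, her phase differs from all of theirs. Otherwise it equals that of a uniformly random agent $j\ne i$. In that case $\phi$ is uniform over the profiles in which $\{i,j\}$ is the only coinciding pair, and on these profiles $f_i+f_j\le1$. Averaging over $i$ gives $\lambda-o(1)\le\frac1n+\frac12(1-\frac1n)$.
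\end{proof}

The main result of this section is that the dependence on $D$ in Theorem~\ref{thm:single} is necessary for every share vector.

\begin{theorem}\label{thm:depth}
For any shares of depth $D\ge2$, every mechanism that is $\lambda$-robust for demands of arbitrary duration has $\lambda\le5/(D-1)$.
\end{theorem}

In our instance, agents with small shares have short jobs and learn their schedules first. A robust mechanism has in effect to promise each of them a $\lambda$ fraction of her jobs, on average, as soon as her schedule is known. Each tier has enough agents to place a job inside a constant fraction of the possible jobs of the tier above it. We use this to stack promises from all the tiers on the same rounds.

\begin{proof}
\emph{The instance.} Let $M_0=1$. For $1\le g<D$, let $M_g$ be the smallest power of two that is at least $2/a_{g+1}$. Then $M_{g-1}$ divides $M_g$, and $|G_g|\ge1/a_g\ge M_{g-1}/4$. The agents of $G_D$ have no demand and follow a fixed strategy. Relabel the other agents $1,\dots,m$, starting with $G_{D-1}$ and ending with $G_1$.

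Fix $\eta>0$. Inductively choose $\pi_j\in(0,1)$ and integers $0=t_0<t_1<\dots<t_m$ such that a geometric variable with parameter $\pi_j$ lies in $(t_{j-1},t_j]$ with probability at least $1-\eta$. Choose a period $P\ge t_m/\eta$ that is a multiple of $M_{D-1}$ and has $P/M_{D-1}>t_m$.

An agent $j\in G_g$ has a uniform phase $\phi_j\in[P]$. In each round $t\equiv\phi_j\pmod P$ she has a job of duration $2P/M_g\le\alpha_jP$ and total value $1$. In all other rounds her type is $(0,1)$. In addition, independently in each round with probability $\pi_j$, her signal carries a \emph{notice} that gives the number of rounds until her next job. Her signals are a function of a stationary irreducible finite Markov chain, so the process is ergodic. Her share covers all her jobs, so $\vstar=1/P$.

\emph{Promises.} Let $T$ be a multiple of $P$, large enough that each of these agents can secure $(\lambda-\eta)T/P$, and fix strategies that do so. Let $\Phi=\{t_m+1,\dots,P\}$. Let $E_j$ be the event that $j$'s first notice arrives in $(t_{j-1},t_j]$. For $\phi\in\Phi^m$, suppose that each agent $k$ runs her strategy with phase $\phi_k$ and with independent notices conditioned on $E_k$. Let $f_j(\phi)$ be the expected fraction of $j$'s $T/P$ jobs that are served, and let
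\[
u_j(\phi_1,\dots,\phi_j)=\min_{\phi_{j+1},\dots,\phi_m\in\Phi}f_j(\phi).
\]
We claim that for all $\phi_1,\dots,\phi_{j-1}\in\Phi$,
\begin{equation}\label{eq:promise}
\frac1P\sum_{\phi_j\in\Phi}u_j(\phi_1,\dots,\phi_j)\ge c:=\lambda-3\eta .
\end{equation}
To see this, let the adversary simulate the other agents as above, with the given phases for the agents before $j$. Through round $t_j$, the simulated signals of the agents after $j$ do not depend on their phases. If $E_j$ holds and $\phi_j\in\Phi$, the adversary knows $\phi_j$ after round $t_j$, and it then chooses the minimizing phases. The remaining event has probability at most $2\eta$, which proves~\eqref{eq:promise}. We may assume that $c>0$.

\emph{Stacking the promises.} For $0\le g<D$, partition $[P]$ into $M_g$ equal intervals, the \emph{cells} of level $g$. These partitions are nested. Modulo $P$, each job of an agent $j\in G_g$ covers the whole level-$g$ cell that cyclically follows the one containing $\phi_j$. Call that cell $C_j$. Every cell can arise as $C_j$ for some $\phi_j\in\Phi$, because cells are longer than $t_m$.

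We choose $\phi_1,\dots,\phi_m\in\Phi$ in order. Let $\Lambda=\sum_ju_j\mathbf 1_{C_j}$, where the sum is over the agents chosen so far. Let $\mu_g$ be the average, over cells $C$ of level $g$, of $\max_C\Lambda$. Note that $\mu_{g-1}\ge\mu_g$, and that each $\mu_g$ can only grow as agents are added.

Let $b$ be the value of $\mu_g$ when we start on tier $G_g$, and consider the next agent $j\in G_g$. For a level-$g$ cell $C$, let $\bar u(C)$ be the largest value of $u_j$ over the phases $\phi_j\in\Phi$ with $C_j=C$. Let $\hat C$ be the cell of level $g-1$ that contains $C$. By~\eqref{eq:promise}, the average over $C$ of
\[
\bar u(C)+\max_C\Lambda-\max_{\hat C}\Lambda
\]
is at least $c+b-\mu_{g-1}$. Choose a cell that attains at least this average, and a phase that attains $\bar u(C)$. Then $\mu_{g-1}$ grows by at least $(c+b-\mu_{g-1})/M_{g-1}$. The gap $c+b-\mu_{g-1}$ was at most $c$ at the start of the tier. After its $|G_g|\ge M_{g-1}/4$ agents, the gap is at most $ce^{-1/4}\le4c/5$, so $\mu_{g-1}\ge b+c/5$.

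After all $D-1$ tiers, $\max\Lambda=\mu_0\ge(D-1)c/5$. On the other hand, fix $\tau\in[P]$. Every served job of an agent with $\tau\in C_j$ uses one of the $T/P$ rounds that are congruent to $\tau$. Hence $\Lambda(\tau)\le\sum_{j:\tau\in C_j}f_j(\phi)\le1$. Thus $c\le5/(D-1)$, and we let $\eta\to0$.
\end{proof}

No mechanism has $\lambda>1$, as an agent whose share covers all her demands shows. Theorems~\ref{thm:single} and~\ref{thm:depth} therefore give the optimal fraction $\Theta(1/D(\alpha))$ for every $\alpha$. By Remark~\ref{rem:depth}, its worst value is $\Theta(\log\log n/\log n)$.

\section{Sharing Many Units: The Optimal Fraction}\label{sec:many}

We now return to $L$ units. With a larger $s$, inequality~\eqref{eq:key} controls a high moment of the load that the agent faces. This makes blocking negligible even when the opening debt is close to $1$.

\subsection{A Guarantee of \texorpdfstring{$3/4$}{3/4} and Its Optimality}

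\begin{theorem}\label{thm:many}
Use the interval format, or the priority format if demands are single-round, and let $s=\big\lceil\sqrt{L\ln(2\Gamma L^3)}\,\big\rceil$. With $\rho=1$ and a suitable $y_0$, an agent who follows the Truthful Forecasting Policy obtains, against every adversary,
\[
\E[U]\ge Q\Big(\frac34-\frac{4s}L-\delta\Big).
\]
In particular, the mechanism is $\big(\frac34-O(\sqrt{\log(2\Gamma L)/L})\big)$-robust.
\end{theorem}

Recall that $\Gamma=1$ for equal shares, and also for single-round demands with any shares. In general $\Gamma\le\min\{n,\alpha_{\max}/\alpha_{\min}\}$. So the fraction tends to $3/4$ whenever $L\gg\log n$, for all shares and all durations.

\begin{proof}
Let $\eps=s/L$. The bound is vacuous if $\eps>1/4$, so assume that $\eps\le1/4$. Set $y_0=e^\eps/(1-2\eps)$, which is at most $1+8\eps$.

For numbers $z_j\in[0,1]$ with sum $Z$, we have
\[
(r+1)\,e_{r+1}(z)=\sum_{|B|=r}\Big(\prod_{j\in B}z_j\Big)\sum_{k\notin B}z_k\ge(Z-r)\,e_r(z).
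\]
Hence $Z_x>L-s$ implies that $e_s(z_{jx}:j\ne i)\ge(L-2s)^s/s!$. By~\eqref{eq:key} and $\E[y[T]]=y_0$,
\begin{align*}
\E\Big[\sum_xq^*_x\One{Z_x>L-s}\Big]
&\le\frac{y_0\,s!}{\kappa(L-2s)^s}
=(1+\Gamma s)\frac{(s+1)^{s+1}}{s^s}\Big(\frac{L}{y_0(L-2s)}\Big)^s\\
&\le e\,(s+1)(1+\Gamma s)\,e^{-s^2/L}
\le\frac{4e\Gamma s^2}{2\Gamma L^3}\le\frac1L .
\end{align*}
By Lemma~\ref{lem:coins}, the slots with $Z_x\le L-s$ contribute at most $e^{-s^2/(2L)}\le1/L$ to $\Blk$. So $\Blk\le2/L\le2\eps$. Now~\eqref{eq:utility} gives $\E[U]\ge Q(1-\frac{1+8\eps}4-2\eps-\delta)$. Robustness follows from Lemma~\ref{lem:plan}.
\end{proof}

The matching upper bound uses a process driven by a cycle of length two. With many units, then, no form of temporal dependence is asymptotically worse than this simple one.

\begin{theorem}\label{thm:34}
If $\alpha_jL\le1/2$ for all $j$, then every $\lambda$-robust mechanism has $\lambda\le3/4$, even for single-round demands.
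\end{theorem}

\begin{proof}
Each agent is active either in the odd rounds or in the even rounds, with probability $1/2$ each. In each active round, agent $j$ independently has value $1$ with probability $2\alpha_jL$. All other values are $0$. This process is ergodic and has $\vstar_j=\alpha_jL$.

Let $T$ be even, and suppose that all agents run their robust strategies on independent processes that are active in the odd rounds. Their total utility is at most $LT/2$, so some agent $i$ has expected utility at most $\vstar_iT/2$. Let the adversary against $i$ simulate the others in just this way. She then expects at most $\vstar_iT/2$ if she is active in the odd rounds, and at most $\vstar_iT$ otherwise. The average is $\frac34\vstar_iT$.
\end{proof}

\subsection{Polynomial-Time Prices}

When $L$ is large compared with $\log T$, a simpler potential can keep the load low in all rounds simultaneously.

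\begin{theorem}\label{thm:poly}
Let $\eps=\sqrt{\ln(2TL)/L}$. For any shares and durations, the revision step of the interval format can be replaced by a rule that uses $O(nT)$ arithmetic operations, so that the Truthful Forecasting Policy obtains $\E[U]\ge Q(\frac34-5\eps-\delta)$ against every adversary.
\end{theorem}

\begin{proof}
We may assume that $\eps\le1/6$. Set $\rho=1$ and $y_0=1/(1-3\eps)\le1+6\eps$, and let
\[
\Psi=\sum_{x\in[T]}\prod_{j\in N}\Big(1+\eps\Big(\frac{p_{jx}}{y_j}+z_{jx}\Big)\Big).
\]
As a function of $(p_j,y_j)$, this is a constant plus $\ell_j(p_j)/y_j$, where $\ell_j$ is linear with nonnegative coefficients. When $j$ revises $p_j$ to $p'_j$, set her debt to
\[
y'_j=y_j\,\frac{\ell_j(p'_j)+y_j/n}{\ell_j(p_j)+y_j/n}.
\]
This is positive and affine in $p'_j$, and it equals $y_j$ when $p'_j=p_j$. So a truthful agent's debt is again a positive martingale, and the proofs of Lemmas~\ref{lem:utility} and~\ref{lem:coins} still apply.

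At the opening, $\Psi\le Te^{\eps L/y_0}$. A revision raises $\Psi$ by at most $1/n$, because $\ell_j(p'_j)/y'_j\le\ell_j(p_j)/y_j+1/n$. A commitment does not raise $\Psi$. Hence $\Psi\le2Te^{\eps L/y_0}$ at the end. Since $1+\eps z\ge(1+\eps)^z$ for $z\in[0,1]$, every slot satisfies
\[
Z_x\le\frac{\eps L/y_0+\ln(2T)}{\ln(1+\eps)}\le\frac{1-2\eps}{1-\eps/2}\,L\le(1-\eps)L .
\]
Lemma~\ref{lem:coins} now gives $\Blk\le e^{-\eps^2L/2}=(2TL)^{-1/2}\le\eps$, and~\eqref{eq:utility} completes the proof.
\end{proof}

\appendix
\section{Missing Proof from Section~\ref{sec:ideal}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $\bar v$ bound the agent's per-round values. Fix $\eta>0$ and an integer $M$. Choose $H$ and a plan for $H$ rounds that covers at most $\alpha LH$ rounds in expectation and has expected value at least $(\vstar-\eta)H$. Let $r_t$ be its value when it is run on the signals of rounds $t,\dots,t+H-1$, averaged over its private coins. Then $0\le r_t\le\bar vH$. By the ergodic theorem, $\frac1T\sum_{t\le T}r_t$ converges in $L^1$ to $\E[r_1]\ge(\vstar-\eta)H$.

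Cut the horizon into blocks of $(M+1)H$ rounds, and make no requests in the incomplete last block. In each complete block, wait for a fresh uniform number of rounds in $\{0,\dots,H-1\}$. Then run $M$ consecutive copies of the plan, each on its own $H$ signals and with fresh coins.

For each $h\in[H]$, a given round is the $h$-th round of a copy with probability at most $1/H$. By stationarity, it is therefore covered with probability at most $\alpha L$. So we have an $\alpha L$-plan.

Let $R$ be the value of this plan. Each of the first $MH$ rounds of a complete block starts a copy with probability $1/H$. Hence the conditional mean of $R$, given all the signals, is at least
\[
\frac1H\sum_{t\le T}r_t-\bar v\Big(\frac T{M+1}+(M+1)H\Big).
\]
Given the signals, the values of different blocks are independent and bounded. So the conditional variance of $R$ is $O(T)$ for fixed $M$ and $H$. It follows that
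\[
\limsup_{T\to\infty}\frac1T\,\E\big[(\vstar T-R)^+\big]\le\eta+\frac{\bar v}{M+1}.
\]
Since $\eta$ and $M$ were arbitrary, the infimum of the shortfall over all $\alpha L$-plans tends to $0$.
\end{proof}

\end{document}
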